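\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\CIs}{\widehat{\mathcal{CI}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\mnar}{\mathsf{MNAR}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{A short proof of the minimax rates for\\ adaptive Gaussian confidence intervals with missing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ma, Verchand, Gao and Samworth on the minimax length of confidence intervals for a Gaussian mean under realisable contamination. The theorem has four cases, according to whether the variance and the missingness parameters are known. All four upper bounds follow from Chebyshev's inequality for order statistics on the cumulative hazard scale, and a single splicing of two Gaussian densities gives three of the lower bounds. The argument needs fewer hypotheses than the original, and closes a gap between the parameter spaces in its upper and lower bounds. We also show that the fourth lower bound, as originally stated, fails when the standard deviation equals its known upper bound. We prove it at every other value, and find the correct rate at and near this endpoint.
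\end{abstract}

\section{Introduction}

When the chance that a measurement is recorded depends on its value, the recorded values form a biased sample, and the usual confidence intervals for a population mean lose their coverage. The realisable contamination model of \citet{ma2024} quantifies this dependence. It interpolates between data that are missing completely at random (MCAR) and data that are missing not at random (MNAR) through an arbitrary mechanism.

To describe the model, write $\star$ for a missing value and $\R_\star \coloneqq \R\cup\{\star\}$. Given a distribution $P$ on $\R$, let $\mnar_P$ consist of the distributions on $\R_\star$ obtained by drawing $X\sim P$ and replacing it with $\star$ on some event, which may depend on $X$. For $\epsilon_1,\epsilon_2\geq 0$ with $\epsilon_+\coloneqq\epsilon_1+\epsilon_2\leq 1$, set
\begin{equation}\label{eq:model}
\M(P,\epsilon_1,\epsilon_2)\coloneqq\bigl\{(1-\epsilon_+)P+\epsilon_1\delta_{\star}+\epsilon_2Q : Q\in\mnar_P\bigr\}.
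\end{equation}
The main theorem of \citet[Theorem~1]{ma2026} concerns $P=N(\theta,\sigma^2)$. It gives the minimax length of a confidence interval for $\theta$ when each of $\sigma$ and $(\epsilon_1,\epsilon_2)$ is either known or unknown. Its proof of the upper bounds uses two versions of the Dvoretzky--Kiefer--Wolfowitz inequality, separate calculations in four ranges of the contamination level, and an auxiliary confidence interval for $\sigma$. Its lower bounds use four pairs of hypotheses, together with an MCAR bound imported from earlier work.

The purpose of this paper is to give a simpler proof, based on two observations. First, missingness multiplies every tail probability by a factor between $1-\epsilon_+$ and $1-\epsilon_1$. On the scale of the cumulative hazard function $-\log(1-\Phi)$, it therefore moves every quantile by an amount lying in one fixed interval. The sampling error of the $k$th largest observation is of order $k^{-1/2}$ on the same scale. One calculation thus covers the whole range from the parametric regime to the regime in which only a handful of values are seen. Second, if we take one of two Gaussian densities near the midpoint of their means, and the other one elsewhere, then by symmetry the result is again a probability density. This one density gives both terms of the rate, for known and for unknown $(\epsilon_1,\epsilon_2)$.

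Section~\ref{sec:gaussian} states the theorem, explains the correction that its last case requires, and defines the intervals. The proofs are in the appendix. They rely on no outside result beyond the inequalities of Markov, Chebyshev and Pinsker and the limit $x\{1-\Phi(x)\}/\phi(x)\to1$ as $x\to\infty$.

\subsection{Related work}

The closest work is \citet{ma2026}, which contains the only other proof of the theorem that we know of. We keep two of its ideas: the use of shifted upper and lower quantiles as endpoints when $(\epsilon_1,\epsilon_2)$ is unknown, and the hiding of a thinned Gaussian density beneath a wider one in the last lower bound. The intersection of quantile intervals over many levels, and the reduction of adaptive length bounds to testing, were developed for Huber's model by \citet{luo2024}. Intervals for a median based on order statistics go back at least to \citet{scheffe1945}.

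Point estimation in model~\eqref{eq:model} was studied by \citet{ma2024}, who proved the characterisation in Lemma~\ref{lem:sandwich} and analysed the average of the two extreme observations. \citet{verchand2026} obtained minimax rates in general dimension, and \citet{diakonikolas2026} gave a concise proof of slightly weaker sample complexity bounds, in both cases for known variance. For their computational lower bound, \citet[Section~3.1]{diakonikolas2026} make a contaminated Gaussian agree with another Gaussian on a central interval, and adjust the tails by a continuity argument to fix the total mass. Our splice is an explicit variant of that construction.

Two further ingredients have classical antecedents. The hazard rate was used to prove concentration of order statistics by \citet{boucheron2012}. Our interval for unknown $\sigma$ is in the spirit of the range--midrange test, proposed by E.~S.~Pearson and studied by \citet{walsh1949}.

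\subsection{Notation}

We write $f\lesssim g$, or $g\gtrsim f$, when $f\leq Cg$ for a universal constant $C$, and $f\asymp g$ when $f\lesssim g\lesssim f$. A subscript $\alpha$ allows $C$ to depend on $\alpha$. The standard normal density and distribution function are $\phi$ and $\Phi$, and
\[
\Psi(x)\coloneqq-\log\{1-\Phi(x)\}.
\]
Thus $\Psi$ is an increasing bijection from $\R$ to $(0,\infty)$ with $\Psi(0)=\log 2$. For measures on $\R$ or $\R_\star$, the relation $\mu\preceq\nu$ means that $\mu(B)\leq\nu(B)$ for all Borel sets $B\subseteq\R$. For a distribution $G$ on $\R$ and $s\in[0,1]$, we let $G^{(s)}\coloneqq sG+(1-s)\delta_\star$. Under $\Prob_M$, the observations $Z_1,\ldots,Z_n$ are independent with distribution $M$. Intervals may be unbounded or empty, and $\log 0\coloneqq-\infty$.

\section{The Gaussian setting}\label{sec:gaussian}

We use the definitions of \citet{ma2026}. Let $\Sc$ be a set of standard deviations and $\E$ a set of pairs $(\epsilon_1,\epsilon_2)$. The class $\CIs(\Sc,\E)$ contains those intervals $\CI=\CI(Z_1,\ldots,Z_n)$ for which $\Prob_M(\theta\in\CI)\geq1-\alpha$ whenever $\theta\in\R$, $\sigma\in\Sc$, $(\epsilon_1,\epsilon_2)\in\E$ and $M\in\M\bigl(N(\theta,\sigma^2),\epsilon_1,\epsilon_2\bigr)$. We omit the braces around singletons. The minimax length of a class $\CIs$ at $(\sigma,\epsilon_1,\epsilon_2)$ is
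\begin{equation}\label{eq:L}
L_{n,\sigma,\epsilon_1,\epsilon_2}(\CIs)\coloneqq\inf\Bigl\{r>0:\inf_{\CI\in\CIs}\;\sup_{\theta\in\R}\;\sup_{M\in\M(N(\theta,\sigma^2),\epsilon_1,\epsilon_2)}\Prob_M\bigl(|\CI|\geq r\bigr)\leq\alpha\Bigr\},
\end{equation}
which we abbreviate to $L(\CIs)$. Enlarging $\Sc$ or $\E$ can only increase $L\bigl(\CIs(\Sc,\E)\bigr)$.

\subsection{Minimax rates}

Let $\E_{n,\alpha}$ and $\E_n'$ be the sets of pairs with $\epsilon_+\leq1-4\log_2(24/\alpha)/n$ and $\epsilon_+\leq1-1/(2n)$ respectively, so that $\E_{n,\alpha}\subseteq\E_n'$. For $m>0$ and $\kappa\in[0,1)$, define
\[
\rho(m,\kappa)\coloneqq\frac{1}{\sqrt m}+\frac{\log\bigl(\frac{1}{1-\kappa}\bigr)}{\sqrt{1\vee\log(m\kappa^2)}}.
\]

\begin{Theorem}\label{thm:main}
Let $n\in\mathbb{N}$, $\alpha\in(0,1/4]$, $\sigma>0$ and $(\epsilon_1,\epsilon_2)\in\E_{n,\alpha}$.
\begin{itemize}
\item[(a)] \emph{(Known $\sigma,\epsilon_1,\epsilon_2$)} We have
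\[
L\bigl(\CIs(\sigma,\epsilon_1,\epsilon_2)\bigr)\asymp_\alpha\sigma\rho\Bigl(n(1-\epsilon_1),\frac{\epsilon_2}{1-\epsilon_1}\Bigr).
\]
\item[(b)] \emph{(Unknown $\sigma$, known $\epsilon_1,\epsilon_2$)} With $\Sc=(0,\infty)$, we have
\[
L\bigl(\CIs(\Sc,\epsilon_1,\epsilon_2)\bigr)\asymp_\alpha\sigma\rho\Bigl(n(1-\epsilon_1),\frac{\epsilon_2}{1-\epsilon_1}\Bigr).
\]
\item[(c)] \emph{(Known $\sigma$, unknown $\epsilon_1,\epsilon_2$)} If $\alpha\leq1/5$, then
\[
\sigma\rho(n,\epsilon_+)\lesssim L\bigl(\CIs(\sigma,\E_n')\bigr)\lesssim_\alpha\sigma\rho(n,\epsilon_+).
\]
\item[(d)] \emph{(Unknown $\sigma,\epsilon_1,\epsilon_2$)} Let $\alpha\leq1/5$ and $\sigma\in\Sc=(0,\sigma_{\max}]$. Put $\lambda\coloneqq1-\sigma/\sigma_{\max}$ and $\ell\coloneqq\log\frac{1}{1-\epsilon_+}$. Then
\[
\sigma R_\lambda\lesssim L\bigl(\CIs(\Sc,\E_n')\bigr)\lesssim_\alpha\sigma_{\max}R_\lambda,\qquad\text{where }R_\lambda\coloneqq\rho(n,\epsilon_+)+\sqrt{\ell(\ell\wedge\lambda)}.
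\]
\end{itemize}
\end{Theorem}

Parts \emph{(a)}--\emph{(c)} contain the corresponding parts of \citet[Theorem~1]{ma2026}. That result also assumes that $\alpha$ is at least of order $1/\{n(1-\epsilon_1)\}$ in \emph{(a)} and \emph{(b)}, and that $C/n<\alpha<1/9$ in \emph{(c)} and \emph{(d)}. Moreover, its upper bounds in the last two cases only require coverage over the smaller set $\E_{n,\alpha}$. Here the upper and lower bounds refer to the same class of intervals.

In case \emph{(d)}, the original theorem is phrased in terms of
\[
R_*\coloneqq\Bigl(\frac1{\sqrt n}+\epsilon_+\Bigr)\vee\bigl(\sqrt{\ell}-1\bigr).
\]
It asserts that $L\bigl(\CIs(\Sc,\E_{n,\alpha})\bigr)\lesssim_{\alpha,\sigma_{\max}}R_*\lesssim_\sigma L\bigl(\CIs(\Sc,\E_n')\bigr)$ for all $\sigma\in(0,\sigma_{\max}]$. The next corollary gives the first inequality in full. It gives the second for every $\sigma<\sigma_{\max}$, and shows that the second is false at $\sigma=\sigma_{\max}$.

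\begin{Corollary}\label{cor:d}
In the setting of Theorem~\ref{thm:main}(d),
\[
L\bigl(\CIs(\Sc,\E_{n,\alpha})\bigr)\lesssim_\alpha\sigma_{\max}R_*\qquad\text{and}\qquad L\bigl(\CIs(\Sc,\E_n')\bigr)\gtrsim\sigma\sqrt{1-\frac{\sigma}{\sigma_{\max}}}\;R_*.
\]
If $\sigma=\sigma_{\max}$, and $\alpha$ and $(\epsilon_1,\epsilon_2)$ are fixed with $0<\epsilon_+<1$, then $L\bigl(\CIs(\Sc,\E_n')\bigr)/R_*\to0$ as $n\to\infty$.
\end{Corollary}

In particular, the lower bound is $\gtrsim\sigma R_*$ for all $\sigma\leq\sigma_{\max}/2$. The endpoint is exceptional because the optimal interval for known standard deviation $\sigma_{\max}$ remains valid for all smaller ones, so adaptation is free at $\sigma=\sigma_{\max}$. In the argument of \citet[Appendix~C.4.2]{ma2026}, the interval is assumed to be short under a standard deviation $\gamma<\sigma$. That argument therefore bounds the minimax length at $\gamma$, rather than at $\sigma$. The resulting bound on the worst case over $(0,\sigma]$ also follows from Corollary~\ref{cor:d}, applied at $\sigma/2$.

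\subsection{Constructions of the confidence intervals}\label{sec:construction}

To treat the four cases together, we set
\[
p\coloneqq1-\epsilon_+,\qquad q\coloneqq\begin{cases}1-\epsilon_1&\text{in cases \emph{(a)} and \emph{(b)}},\\ 1&\text{in cases \emph{(c)} and \emph{(d)}}.\end{cases}
\]
Every $M\in\M(P,\epsilon_1,\epsilon_2)$ then satisfies $pP\preceq M\preceq qP$ (Lemma~\ref{lem:sandwich}), and $q$ is always known. Let
\[
\kappa\coloneqq1-\frac pq,\qquad\ell\coloneqq\log\frac qp,\qquad t\coloneqq\sqrt{1\vee\log(nq\kappa^2)},\qquad\rho\coloneqq\rho(nq,\kappa)=\frac1{\sqrt{nq}}+\frac\ell t.
\]
The rate in each of \emph{(a)}--\emph{(c)} is $\sigma\rho$, and $\ell$ agrees with its earlier definition in \emph{(d)}.

For $j\in\mathbb{N}$, define
\[
k_j\coloneqq2^{-j}nq,\qquad w_j\coloneqq j\sqrt{\frac{8}{\alpha k_j}}.
\]
Let $Z_j^+$ and $Z_j^-$ be the $\lceil k_j\rceil$th largest and the $\lceil k_j\rceil$th smallest of the non-missing observations. If there are fewer than $k_j$ of these, set $Z_j^+\coloneqq-\infty$ and $Z_j^-\coloneqq\infty$. Without missingness or sampling error, both would lie at standardised distance $\Psi^{-1}(j\log2)$ from $\theta$. We allow $\ell$ for missingness and $w_j$ for sampling error, and define $0\leq a_j<b_j$ by
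\begin{equation}\label{eq:ab}
\Psi(a_j)=(j\log2-\ell-w_j)\vee\log2,\qquad\Psi(b_j)=j\log2+w_j.
\end{equation}
Note that $b_j$ does not depend on $p$. Finally, let
\[
j_0\coloneqq\min\Bigl\{j:k_j\leq\frac{np}{10}\Bigr\},\qquad j_1\coloneqq\min\Bigl\{j:k_j\leq\frac{np}{10}\wedge\frac{\sqrt{np}}{\kappa}\Bigr\},
\]
with $1/0\coloneqq\infty$, so that $j_0\leq j_1$. Two intervals suffice for the theorem.

\begin{itemize}
\item \emph{Known $\epsilon_1,\epsilon_2$.} With $j=j_1$, take
\begin{equation}\label{eq:CI1}
\CI^{(1)}\coloneqq\biggl[\frac{a_jZ_j^++b_jZ_j^-}{a_j+b_j},\;\frac{b_jZ_j^++a_jZ_j^-}{a_j+b_j}\biggr],
\end{equation}
or $\CI^{(1)}\coloneqq\R$ if $Z_j^\pm$ are infinite. This interval is scale equivariant, so there is no need to estimate $\sigma$.
\item \emph{Unknown $\epsilon_1,\epsilon_2$.} Let $\bar\sigma\coloneqq\sigma$ in case \emph{(c)} and $\bar\sigma\coloneqq\sigma_{\max}$ in case \emph{(d)}, and take
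\begin{equation}\label{eq:CI2}
\CI^{(2)}\coloneqq\bigcap_{j\geq1}\bigl[Z_j^+-\bar\sigma b_j,\;Z_j^-+\bar\sigma b_j\bigr].
\end{equation}
This depends only on the data, $\alpha$ and $\bar\sigma$, and is valid for all $\epsilon_+\leq1$. The intervals in~\eqref{eq:CI2} increase with $j$ once $k_j\leq1$, so only about $\log_2n$ of them matter.
\end{itemize}
The use of Chebyshev's inequality makes the constants in the length bounds polynomial in $1/\alpha$. As in the original theorem, we do not seek the best dependence on $\alpha$.

\appendix

\section{The realisable contamination model}

The first lemma is due to \citet{ma2024}; we include its short proof.

\begin{Lemma}\label{lem:sandwich}
A distribution $M$ on $\R_\star$ lies in $\M(P,\epsilon_1,\epsilon_2)$ if and only if $(1-\epsilon_+)P\preceq M\preceq(1-\epsilon_1)P$.
\end{Lemma}
\begin{proof}
Every $Q\in\mnar_P$ satisfies $Q\preceq P$. Conversely, a distribution $Q\preceq P$ on $\R_\star$ is obtained by revealing $X\sim P$ with probability $\frac{\mathrm{d}Q}{\mathrm{d}P}(X)$. The claim now follows from~\eqref{eq:model}, since a distribution on $\R_\star$ is determined by its restriction to $\R$.
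\end{proof}

The second lemma says that the restriction on $\epsilon_+$ in $\E_n'$ is worth at most a factor of two in the error probability.

\begin{Lemma}\label{lem:double}
If $\CI\in\CIs(\Sc,\E_n')$, $\gamma\in\Sc$ and $M\preceq N(\theta,\gamma^2)$, then $\Prob_M(\theta\notin\CI)\leq2\alpha$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:sandwich}, $M'\coloneqq\frac1{2n}N(\theta,\gamma^2)+(1-\frac1{2n})M$ lies in $\M\bigl(N(\theta,\gamma^2),0,1-\frac1{2n}\bigr)$. Hence
\[
\alpha\geq\Prob_{M'}(\theta\notin\CI)\geq\Bigl(1-\frac1{2n}\Bigr)^n\,\Prob_M(\theta\notin\CI)\geq\frac12\Prob_M(\theta\notin\CI).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use the notation of Section~\ref{sec:construction}. By hypothesis, $np\geq4\log_2(24/\alpha)>18$. It follows that
\begin{equation}\label{eq:basic}
\frac1{\sqrt{np}}\leq\frac1{\sqrt{nq}}+\kappa\qquad\text{and}\qquad\kappa\leq\ell\leq2\kappa t^2.
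\end{equation}
Indeed, $(np)^{-1/2}-(nq)^{-1/2}=(np)^{-1/2}(1-\sqrt{1-\kappa})\leq\kappa$, and $\ell=-\log(1-\kappa)\geq\kappa$. If $\kappa\leq1/2$, then $\ell\leq2\kappa$. If $\kappa>1/2$, then $e^\ell=nq/(np)\leq nq\kappa^2\leq e^{t^2}$, so $\ell\leq t^2\leq2\kappa t^2$.

\subsection{Order statistics and a spliced density}

The upper bounds rest on the next two lemmas. The first traps the standardised order statistics
\[
U_j\coloneqq\frac{Z_j^+-\theta}{\sigma}\qquad\text{and}\qquad V_j\coloneqq\frac{\theta-Z_j^-}{\sigma}
\]
between $a_j$ and $b_j$, and the second shows that $a_j$ and $b_j$ are close.

\begin{Lemma}\label{lem:trap}
Let $P=N(\theta,\sigma^2)$, and let $M$ be a distribution on $\R_\star$.
\begin{itemize}
\item[(a)] If $M\preceq qP$, then $\Prob_M(U_j\vee V_j\leq b_j\text{ for all }j)\geq1-\alpha/2$.
\item[(b)] Suppose that $pP\preceq M$. If $\Psi(a)=j\log2-\ell-w_j$, or if $a=0$ and $j\geq j_0$, then $\Prob_M(U_j\wedge V_j>a)\geq1-\alpha/4$. In particular, this holds for $a=a_j$ whenever $j\geq j_0$.
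\end{itemize}
\end{Lemma}
\begin{proof}
Let $S(x)$ be the number of non-missing observations exceeding $\theta+\sigma x$. It has a binomial distribution, and $U_j>x$ if and only if $S(x)\geq k_j$. All the bounds below hold for $V_j$ as well, by reflection.

\emph{(a)} The mean of $S(b_j)$ is at most $nqe^{-\Psi(b_j)}=k_je^{-w_j}$. By Lemma~\ref{lem:binomial}, $\Prob_M(U_j>b_j)\leq1/(k_jw_j^2)=\alpha/(8j^2)$. Now take a union bound, using $\sum_jj^{-2}<2$.

\emph{(b)} In the first case, the mean of $S(a)$ is at least $npe^{-\Psi(a)}=k_je^{w_j}$, so Lemma~\ref{lem:binomial} gives $\Prob_M(U_j\leq a)\leq\alpha/8$. In the second case, the mean is at least $np/2$ and $k_j\leq np/10$, so the same lemma gives
\[
\Prob_M(U_j\leq0)\leq2^{np/10}e^{-np/4}\leq2^{-np/4}\leq\alpha/24.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:width}
We have $j_0\lesssim1+\ell$ and $j_1\gtrsim t^2$. Moreover, for all $j\leq j_1$,
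\[
b_j\lesssim_\alpha\sqrt j\qquad\text{and}\qquad b_j-a_j\lesssim_\alpha\frac{\ell+(nq)^{-1/2}}{\sqrt j}.
\]
\end{Lemma}
\begin{proof}
By definition, $2^{j_0}<20e^\ell$ and $2^{j_1}\geq10\vee\kappa\sqrt{nq}$, which gives the first two claims. Let $j\leq j_1$, so that
\[
k_j>\frac12\Bigl(\frac{np}{10}\wedge\frac{\sqrt{np}}\kappa\Bigr)>\frac12.
\]
Then $w_j\lesssim_\alpha j$. Also $j\log2=\ell+\log(np/k_j)\leq\ell+\sqrt{np/k_j}$, so by~\eqref{eq:basic},
\[
w_j\lesssim_\alpha\frac{\ell}{\sqrt{k_j}}+\frac{\sqrt{np}}{k_j}\lesssim\ell+\frac1{\sqrt{np}}+\kappa\lesssim\ell+\frac1{\sqrt{nq}}.
\]
By~\eqref{eq:ab} and Lemma~\ref{lem:hazard}, we have $b_j\lesssim\sqrt{j+w_j}$ and $b_j-a_j\lesssim(\ell+2w_j)/\sqrt j$. Substituting the two bounds on $w_j$ completes the proof.
\end{proof}

The lower bounds rest on the following construction.

\begin{Lemma}\label{lem:splice}
There exist $h\geq\rho/100$ and a distribution $G$ on $\R$ such that, with $P_\pm\coloneqq N(\pm\sigma h,\sigma^2)$,
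\[
e^{-\ell/2}P_-\preceq G\preceq e^{\ell/2}P_-\qquad\text{and}\qquad nq\,\KL(P_+,G)\leq\frac1{50}.
\]
\end{Lemma}
\begin{proof}
By scaling, we may take $\sigma=1$. For $h>0$ and $T\geq0$ with $4hT\leq\ell$, define
\[
g(x)\coloneqq\begin{cases}\phi(x-h)&\text{if }|x|\leq T,\\ \phi(x+h)&\text{if }|x|>T.\end{cases}
\]
Since $P_+$ and $P_-$ give the same mass to $[-T,T]$, this is the density of a distribution $G$. Since $\phi(x-h)/\phi(x+h)=e^{2hx}$ and $2hT\leq\ell/2$, the first claim holds. Next, folding the integral about the origin gives
\[
\KL(P_+,G)=\int_{|x|>T}2hx\,\phi(x-h)\dd x=\int_T^\infty2hx(1-e^{-2hx})\phi(x-h)\dd x\leq4h^2\int_T^\infty x^2\phi(x-h)\dd x.
\]
The inequality $(x-h)^2\geq x^2/2-h^2$ shows that $\phi(x-h)\leq e^{h^2/2-T^2/8}\phi(x/2)$ for $x\geq T$. As $\int_0^\infty x^2\phi(x/2)\dd x=4$, we obtain
\[
\KL(P_+,G)\leq16h^2e^{h^2/2-T^2/8}.
\]
Let $c\coloneqq1/50$. If $(h,T)=(c/\sqrt{nq},0)$, then $nq\,\KL(P_+,G)\leq16c^2e^{c^2/2}\leq1/50$. If $\ell>0$ and $(h,T)=\bigl(c\ell/t,\,t/(4c)\bigr)$, then $h\leq2c\kappa t$ by~\eqref{eq:basic}. Since $nq\kappa^2\leq e^{t^2}$, this yields
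\[
nq\,\KL(P_+,G)\leq64c^2t^2\exp\Bigl(t^2+2c^2t^2-\frac{t^2}{128c^2}\Bigr)\leq64c^2t^2e^{-t^2}\leq\frac1{50}.
\]
The larger of the two values of $h$ is at least $c\rho/2$.
\end{proof}

We will thin $P_+$ and $G$ at a common rate $s\leq q$. The two resulting distributions give the same mass to $\star$, so
\begin{equation}\label{eq:thin}
n\,\KL\bigl(P_+^{(s)},G^{(s)}\bigr)=ns\,\KL(P_+,G)\leq\frac1{50}.
\end{equation}

\subsection{Known \texorpdfstring{$\epsilon_1,\epsilon_2$}{missingness parameters}}

The minimax length in \emph{(a)} is at most that in \emph{(b)}. It therefore suffices to bound the latter from above and the former from below.

\subsubsection{Upper bound}

Take $j=j_1$, and drop this subscript. For any $\theta$, $\sigma$ and $M\in\M\bigl(N(\theta,\sigma^2),\epsilon_1,\epsilon_2\bigr)$, Lemma~\ref{lem:trap} shows that $U,V\in(a,b]$ with probability at least $1-3\alpha/4$. On this event,~\eqref{eq:CI1} reads
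\[
\CI^{(1)}=\biggl[\theta+\sigma\frac{aU-bV}{a+b},\;\theta+\sigma\frac{bU-aV}{a+b}\biggr].
\]
This contains $\theta$, because $aU\leq ab\leq bV$ and $aV\leq ab\leq bU$. By Lemma~\ref{lem:width}, its length is
\[
\sigma(b-a)\frac{U+V}{a+b}\leq2\sigma(b-a)\lesssim_\alpha\sigma\,\frac{\ell+(nq)^{-1/2}}{t}\leq\sigma\rho.
\]

\subsubsection{Lower bound}

Take $P_\pm$ and $G$ from Lemma~\ref{lem:splice}, and let $s\coloneqq\sqrt{pq}$, so that $se^{-\ell/2}=p$ and $se^{\ell/2}=q$. By Lemma~\ref{lem:sandwich}, $M_1\coloneqq P_+^{(s)}$ lies in $\M(P_+,\epsilon_1,\epsilon_2)$ and $M_0\coloneqq G^{(s)}$ lies in $\M(P_-,\epsilon_1,\epsilon_2)$. In view of~\eqref{eq:thin}, Lemma~\ref{lem:twopoint} applies with $\alpha_0=\alpha\leq1/4$. It gives $L\bigl(\CIs(\sigma,\epsilon_1,\epsilon_2)\bigr)\geq2\sigma h\gtrsim\sigma\rho$.

\subsection{Unknown \texorpdfstring{$\epsilon_1,\epsilon_2$}{missingness parameters}}

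Now $q=1$. We put $\lambda\coloneqq0$ in case \emph{(c)}, so that in both cases $\lambda=1-\sigma/\bar\sigma$ and the target rate is $R_\lambda$.

\subsubsection{Upper bound}

\textbf{Coverage:} Whatever the values of $\epsilon_1$, $\epsilon_2$ and $\sigma\leq\bar\sigma$, we have $M\preceq N(\theta,\sigma^2)$. On the event in Lemma~\ref{lem:trap}\emph{(a)}, $Z_j^+-\bar\sigma b_j\leq\theta\leq Z_j^-+\bar\sigma b_j$ for all $j$. Hence $\CI^{(2)}$ has coverage at least $1-\alpha/2$.

\medskip\noindent
\textbf{Length:} If $U_j\wedge V_j>a$ for some $a\leq b_j$, then
\begin{equation}\label{eq:len0}
|\CI^{(2)}|\leq2(\bar\sigma b_j-\sigma a)=2\sigma(b_j-a)+2\bar\sigma\lambda b_j.
\end{equation}
By Lemmas~\ref{lem:trap}\emph{(b)} and~\ref{lem:width}, for each fixed $j\in[j_0,j_1]$ we therefore have, with probability at least $1-\alpha/4$,
\begin{equation}\label{eq:len}
|\CI^{(2)}|\lesssim_\alpha\bar\sigma\Bigl(\frac1{\sqrt n}+\frac\ell{\sqrt j}+\lambda\sqrt j\Bigr).
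\end{equation}
When $\lambda=0$, the choice $j=j_1\gtrsim t^2$ gives $|\CI^{(2)}|\lesssim_\alpha\bar\sigma\rho$. This proves the upper bound in \emph{(c)}, and in \emph{(d)} at $\sigma=\sigma_{\max}$.

When $0<\lambda\leq\ell$, choose $j\coloneqq(j_0\vee\lceil\ell/\lambda\rceil)\wedge j_1$. Since $j_0\lesssim1+\ell\leq2\ell/\lambda$, we have $t^2\wedge(\ell/\lambda)\lesssim j\lesssim\ell/\lambda$. The right-hand side of~\eqref{eq:len} is then $\lesssim\bar\sigma(\rho+\sqrt{\ell\lambda})=\bar\sigma R_\lambda$.

When $\ell<\lambda$, we have $\ell<1$ and $\ell+w_1=\ell+4/\sqrt{\alpha n}\lesssim_\alpha R_\lambda$, so it is enough to show that $|\CI^{(2)}|\lesssim_\alpha\bar\sigma(\ell+w_1)$. If $\ell+w_1>1/2$, this follows from~\eqref{eq:len} with $j=j_0\lesssim1$. Otherwise, take $j=1$ and define $a$ by $\Psi(a)=\log2-\ell-w_1$. Then $-1<a<0$, because $\Psi(-1)<0.18<\log2-1/2$. By Lemma~\ref{lem:trap}\emph{(b)},~\eqref{eq:len0} and Lemma~\ref{lem:hazard}, with probability at least $1-\alpha/4$,
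\[
|\CI^{(2)}|\leq2\bar\sigma(b_1-a)\lesssim\bar\sigma(\ell+2w_1).
\]

\subsubsection{Lower bound}

Take $P_\pm$ and $G$ from Lemma~\ref{lem:splice}, and this time thin at rate $p=e^{-\ell}$. Then $M_1\coloneqq P_+^{(p)}$ lies in $\M(P_+,\epsilon_1,\epsilon_2)$, and $M_0\coloneqq G^{(p)}\preceq P_-$. By~\eqref{eq:thin} and Lemma~\ref{lem:double}, we may apply Lemma~\ref{lem:twopoint} with $\alpha_0=2\alpha\leq2/5$. It gives the lower bound $2\sigma h\gtrsim\sigma\rho$ in both \emph{(c)} and \emph{(d)}.

It remains to prove the lower bound $r\coloneqq\sigma\sqrt{\ell(\ell\wedge\lambda)}$ in \emph{(d)}, and we may assume that $r>0$. Let $u\coloneqq(\ell\wedge\lambda)/2$ and $\gamma\coloneqq\sigma e^u$. Then $\gamma\leq\sigma/(1-\lambda)=\sigma_{\max}$ and $\gamma^2-\sigma^2\geq2u\sigma^2$. The logarithm of the density ratio of $N(r,\sigma^2)$ to $N(0,\gamma^2)$ is
\[
u+\frac{x^2}{2\gamma^2}-\frac{(x-r)^2}{2\sigma^2}\leq u+\frac{r^2}{2(\gamma^2-\sigma^2)}\leq u+\frac\ell2\leq\ell.
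\]
Thus $M\coloneqq N(r,\sigma^2)^{(p)}$ lies in $\M\bigl(N(r,\sigma^2),\epsilon_1,\epsilon_2\bigr)$ and also satisfies $M\preceq N(0,\gamma^2)$. Lemmas~\ref{lem:double} and~\ref{lem:twopoint}, with $M_0=M_1=M$, give $L\bigl(\CIs(\Sc,\E_n')\bigr)\geq r$. The larger of the two lower bounds is $\gtrsim\sigma R_\lambda$, which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proof of Corollary~\ref{cor:d}}

By~\eqref{eq:basic}, $\ell/t\leq\ell\wedge\sqrt{2\ell}$, so $R_1\asymp n^{-1/2}+(\ell\wedge\sqrt\ell)$. This is of the same order as $R_*$: if $\epsilon_+\leq1/2$, then $\ell\asymp\epsilon_+$ and $\ell<1$, while if $\epsilon_+>1/2$, then both quantities are of order $\sqrt\ell$. Since $\sqrt\lambda R_1\leq R_\lambda\leq R_1$ and $\E_{n,\alpha}\subseteq\E_n'$, the two inequalities follow from Theorem~\ref{thm:main}\emph{(d)}.

For the last claim, $(\epsilon_1,\epsilon_2)\in\E_{n,\alpha}$ for all large $n$, and $\lambda=0$. The same theorem gives $L\bigl(\CIs(\Sc,\E_n')\bigr)\lesssim_\alpha\sigma_{\max}\rho(n,\epsilon_+)\to0$, whereas $R_*\geq\epsilon_+$.\qed

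\section{Auxiliary lemmas}

\begin{Lemma}\label{lem:binomial}
Let $S$ have a binomial distribution with mean $\mu$, and let $k,w>0$. If $\mu\leq ke^{-w}$, then $\Prob(S\geq k)\leq1/(kw^2)$. If $\mu\geq ke^w$, then $\Prob(S<k)\leq1/(kw^2)$. For every $\mu$, we have $\Prob(S<k)\leq2^ke^{-\mu/2}$.
\end{Lemma}
\begin{proof}
We may assume that $\mu>0$. Since $\mathrm{Var}(S)\leq\mu$, Chebyshev's inequality bounds each of the first two probabilities by
\[
\frac{\mu}{(\mu-k)^2}=\frac1{k\bigl(\sqrt{\mu/k}-\sqrt{k/\mu}\bigr)^2}\leq\frac1{4k\sinh^2(w/2)}\leq\frac1{kw^2}.
\]
The last claim is Markov's inequality for $2^{-S}$, whose mean is at most $e^{-\mu/2}$.
\end{proof}

\begin{Lemma}\label{lem:hazard}
If $-1\leq a\leq b$, then $b-a\lesssim\{\Psi(b)-\Psi(a)\}/\sqrt{\Psi(b)}$.
\end{Lemma}
\begin{proof}
As $x\to\infty$, we have $\Psi'(x)=\phi(x)/\{1-\Phi(x)\}\sim x$, and hence $\Psi(x)\sim x^2/2$. The derivative of $\sqrt\Psi$ is therefore a positive continuous function with limit $1/\sqrt2$, so it is bounded below on $[-1,\infty)$ by a universal constant $c>0$. Thus
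\[
c(b-a)\leq\sqrt{\Psi(b)}-\sqrt{\Psi(a)}\leq\frac{\Psi(b)-\Psi(a)}{\sqrt{\Psi(b)}}.\qedhere
\]
\end{proof}

The final lemma is the standard two-point argument.

\begin{Lemma}\label{lem:twopoint}
Let $\sigma\in\Sc$, $(\epsilon_1,\epsilon_2)\in\E$ and $M_1\in\M\bigl(N(\theta_1,\sigma^2),\epsilon_1,\epsilon_2\bigr)$. Suppose that $n\,\KL(M_1,M_0)\leq1/50$, and that $\Prob_{M_0}(\theta_0\notin\CI)\leq\alpha_0$ for all $\CI\in\CIs(\Sc,\E)$, where $2\alpha+\alpha_0\leq4/5$. Then $L\bigl(\CIs(\Sc,\E)\bigr)\geq|\theta_1-\theta_0|$.
\end{Lemma}
\begin{proof}
By Pinsker's inequality, $\mathrm{TV}(M_0^{\otimes n},M_1^{\otimes n})\leq\sqrt{n\,\KL(M_1,M_0)/2}\leq1/10$. Under $\Prob_{M_1}$, every $\CI\in\CIs(\Sc,\E)$ therefore contains both $\theta_0$ and $\theta_1$ with probability at least $1-\alpha-\alpha_0-1/10\geq\alpha+1/10$. Hence no $r\leq|\theta_1-\theta_0|$ belongs to the set in~\eqref{eq:L}.
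\end{proof}

\begin{thebibliography}{9}

\bibitem[Boucheron and Thomas(2012)]{boucheron2012}
Boucheron, S. and Thomas, M. (2012). Concentration inequalities for order statistics. \emph{Electronic Communications in Probability}, 17. arXiv:1207.7209.

\bibitem[Diakonikolas et~al.(2026)]{diakonikolas2026}
Diakonikolas, I., Kane, D.~M. and Pittas, T. (2026). High-dimensional Gaussian mean estimation under realizable contamination. arXiv:2603.16798.

\bibitem[Luo and Gao(2024)]{luo2024}
Luo, Y. and Gao, C. (2024). Adaptive robust confidence intervals. arXiv:2410.22647.

\bibitem[Ma et~al.(2024)]{ma2024}
Ma, T., Verchand, K.~A., Berrett, T.~B., Wang, T. and Samworth, R.~J. (2024). Estimation beyond missing (completely) at random. arXiv:2410.10704.

\bibitem[Ma et~al.(2026)]{ma2026}
Ma, T., Verchand, K.~A., Gao, C. and Samworth, R.~J. (2026). Adaptive confidence intervals with missing data. arXiv:2609.28336.

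\bibitem[Scheff\'e and Tukey(1945)]{scheffe1945}
Scheff\'e, H. and Tukey, J.~W. (1945). Non-parametric estimation. I. Validation of order statistics. \emph{Annals of Mathematical Statistics}, 16, 187--192.

\bibitem[Verchand et~al.(2026)]{verchand2026}
Verchand, K.~A., Pensia, A., Haque, S. and Kuditipudi, R. (2026). High-dimensional estimation with missing data: Statistical and computational limits. arXiv:2603.16712.

\bibitem[Walsh(1949)]{walsh1949}
Walsh, J.~E. (1949). On the range-midrange test and some tests with bounded significance levels. \emph{Annals of Mathematical Statistics}, 20, 257--267.

\end{thebibliography}

\end{document}
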